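\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,22cm}]{geometry}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{statement}{Statement}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf On the completeness of determinant solitons\\[2mm] for the Euler angles equation on the cubic lattice.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find all solutions of the lattice equation for Euler angles (the discrete CKP equation) that are rational in the lattice coordinates and in exponentials whose bases generate a torsion-free group. Up to gauge factors, they are Gram-type determinants with possibly confluent spectral data.
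\end{abstract}

\section{Euler angles on the cubic lattice.}

Let $O_{ij}(\phi)$ be a rotation of the $(i,j)$ coordinate plane. The six angles in
\[
O_{12}(\phi)O_{13}(\theta)O_{23}(\psi)=O_{23}(\psi')O_{13}(\theta')O_{12}(\phi')
\]
can be placed on the faces of a cube of $\Z^3$. Following Sergeev \cite{Se}, write the squared cosine on an $(i,j)$ face as $\eta_k^2\vt\vt_{ij}/(\vt_i\vt_j)$. Here $\{i,j,k\}=\{1,2,3\}$, and subscripts of $\vt$ denote the shifts $T_k:n\mapsto n+e_k$. The $\eta_k$ are constants, and we assume throughout that $\eta_k^2\neq0,1$. Put $\Delta_k=T_k-1$, $\eta_0=\eta_1\eta_2\eta_3$ and
\begin{gather*}
B_0=\eta_0^2\vt\vt_{123},\qquad B_k=\eta_k^2\vt_k\vt_{ij},\qquad D_{ij}=\vt_i\vt_j-\eta_k^2\vt\vt_{ij},\\
H=\vt_1\vt_2\vt_3+\tfrac12\vt\,(B_0-B_1-B_2-B_3).
\end{gather*}
The equation of motion of \cite{Se} is
\begin{equation}\label{EU}
H^2=D_{12}D_{13}D_{23}.
\end{equation}
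After removing a factor $\vt^2/4$ it reads
\begin{equation}\label{quartic}
\sum_{a=0}^3B_a^2-2\sum_{a<b}B_aB_b+4\eta_0^2(\vt\vt_{12}\vt_{13}\vt_{23}+\vt_1\vt_2\vt_3\vt_{123})=0 .
\end{equation}
It is invariant under the gauge transformations $\vt\to f_1(n_1)f_2(n_2)f_3(n_3)\vt$.

\bigskip
\noindent\textbf{Remarks.} Equation (\ref{quartic}) is a parametrised form of Kashaev's equation \cite{Ka}, or the discrete CKP equation \cite{Sc}. Two soliton families are stated in \cite{Se}. Larger families come from Darboux transformations and algebraic curves \cite{Do}, from direct linearisation \cite{FN,SZN} and from the Lagrangian Grassmannian \cite{AHH}. These works construct solutions. Our result, Statement \ref{main}, is a converse, and to our knowledge the first for this equation. It assumes no ansatz, no higher flows, and no genericity of the zeros of $\vt$.

For KP and Hirota's equation, rational and elliptic solutions were analysed through the motion of their poles in \cite{Kr78,Wi,KLWZ}. The plan of building a formal wave function with poles only on $\vt=0$, and then using finite-dimensionality, is taken from Krichever \cite{Kr} and Krichever--Shiota \cite{KS}. We also use the `$M$-system' of Bobenko and Schief and its solution by minors \cite{BS1,BS2}.

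\section{Determinant solitons.}

The material of this section is known in substance \cite{Do,FN}. We give it in the form needed later. Let $p_k\ne0$, $p_i\neq\pm p_j$, $E(x,y)=(x-y)/(x+y)$ and
\begin{equation}\label{etas}
\eta_1=E(p_2,p_3),\qquad\eta_2=E(p_3,p_1),\qquad\eta_3=E(p_1,p_2).
\end{equation}
Put $\ve_k(z)=E(z,p_k)$ and $\rho(n,z)=\prod_k\ve_k(z)^{n_k}$. The value of $H$ at $\vt=1$ is
\begin{equation}\label{H0}
H_0=\frac{8p_1p_2p_3}{(p_1+p_2)(p_2+p_3)(p_3+p_1)}=(1-\eta_k^2)(1+\eta_i\eta_j).
\end{equation}

Take a vector $b\in\C^N$ and commuting $N\times N$ matrices $X,Y$ with all $X\pm p_kY$ invertible. Define
\[
\sE_k=(X-p_kY)(X+p_kY)^{-1},\qquad \bff(z)=(X+zY)^{-1}b,\qquad \chi_k(n)=\sE^n\bff(p_k),
\]
where $\sE^n=\sE_1^{n_1}\sE_2^{n_2}\sE_3^{n_3}$. Then
\begin{equation}\label{res}
\ve_k(z)\,\sE_k\bff(z)=\bff(z)-\frac{2p_k}{z+p_k}\,\bff(p_k).
\end{equation}
By (\ref{res}), the matrix $2p_i\chi_i\chi_i^\top+2p_jT_i(\chi_j\chi_j^\top)$ is unchanged by $i\leftrightarrow j$. Hence the equations $\Delta_k\Omega=-2p_k\chi_k\chi_k^\top$ are compatible. For any symmetric solution $\Omega(n)$ and any constant symmetric matrix $C$, define the exponential polynomial
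\begin{equation}\label{tau}
\tau(n)=\det\bigl(1+C\,\Omega(n)\bigr).
\end{equation}

\begin{statement}\label{direct}
The function $\vt=\tau$ solves (\ref{EU}), with
\begin{equation}\label{fact}
D_{ij}=(1-\eta_k^2)A_{ij}^2,\qquad H=H_0A_{12}A_{13}A_{23},
\end{equation}
where $A_{ij}=\det\bigl(1+C(\Omega-(p_i+p_j)\chi_i\chi_j^\top)\bigr)$.
\end{statement}

\begin{proof}
For a symmetric matrix function $W(n)$ put
\begin{equation}\label{KW}
K(z,w)=\frac1{z+w}-(\sE^n\bff(z))^\top W\,\sE^n\bff(w),
\end{equation}
and suppose that $\delta_k=2p_kK(p_k,p_k)=1-2p_k\chi_k^\top W\chi_k$ is nonzero. Substitution of (\ref{res}) shows that
\begin{equation}\label{ric}
T_kW=W+2p_k\delta_k^{-1}W\chi_k\chi_k^\top W
\end{equation}
implies
\begin{equation}\label{Keq}
\ve_k(z)\ve_k(w)\,T_kK(z,w)=K(z,w)-\frac{K(z,p_k)K(p_k,w)}{K(p_k,p_k)} .
\end{equation}
The two are equivalent if the components of $\bff$ are linearly independent.

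The claims are polynomial in $C$, so we may assume that $\tau$ has no zeros on $\Z^3$. By the formulas for a rank one perturbation, $W=(1+C\Omega)^{-1}C$ satisfies (\ref{ric}), and the matrix $m_{ij}=K(p_i,p_j)$ has entries $m_{kk}=\tau_k/(2p_k\tau)$ and $m_{ij}=A_{ij}/((p_i+p_j)\tau)$. Equation (\ref{Keq}) gives its Schur complements, whence
\[
m_{ii}m_{jj}-m_{ij}^2=\frac{\eta_k^2\tau_{ij}}{4p_ip_j\tau},\qquad \det m=\frac{\eta_0^2\tau_{123}}{8p_1p_2p_3\tau}.
\]
These two relations are (\ref{fact}).
\end{proof}

For $Y=1$ and $X=\mathrm{diag}(x_a)$ with $x_a+x_b\ne0$ one can take
\begin{equation}\label{cauchy}
\Omega_{ab}=\frac{\rho(n,x_a)\rho(n,x_b)}{x_a+x_b}.
\end{equation}
A diagonal $C$ gives the KdV family of \cite{Se}. Its `B'-type family arises when the points come in pairs $(x,-y)$ and $C$ only links the two members of each pair. Jordan blocks give derivatives of (\ref{cauchy}) with respect to the points. A nilpotent block of $Y$ puts a point at infinity.

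\section{All rational and exponential solutions of (\ref{EU}).}

Let $\Lambda\subset\C^*$ be a finitely generated torsion-free group. For example, it may be generated by any positive numbers, or by multiplicatively independent complex numbers. Let $R_k$ be the span of the functions $n_k^a\omega^{n_k}$ with $a\ge0$ and $\omega\in\Lambda$, and let $R=R_1\otimes R_2\otimes R_3$. These rings are domains. Denote their fraction fields by $\F_k$ and $\F$.

\begin{statement}\label{main}
Let $\vt\in\F$ be a nonzero solution of (\ref{EU}). Then the $\eta_k$ have the form (\ref{etas}) up to signs. Moreover, there are a determinant (\ref{tau}) and a $\gamma\in(\C^*)^3$ such that $\gamma^n\tau\in R$ and
\[
\vt=f_1(n_1)f_2(n_2)f_3(n_3)\,\gamma^n\,\tau(n),\qquad f_k\in\F_k .
\]
If $\vt\in R$, then one can take $f_k\in R_k$.
\end{statement}

Thus every denominator is a gauge factor, and the factorisation (\ref{fact}) found in \cite{Se} for two families holds, up to gauge, for all solutions in $\F$. The case $\Lambda=1$ describes all rational solutions.

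The hypothesis on $\Lambda$ cannot be dropped. Let $Q$ be the left side of (\ref{quartic}) at $\vt=1$. The function equal to $a$ on even sites and to $b$ on odd sites is a combination of $1$ and $(-1)^{n_1+n_2+n_3}$. It is a solution when $4\eta_0^2(a^2-b^2)^2+Qa^2b^2=0$. So such solutions exist for all $\eta_k$, whereas (\ref{etas}) forces $Q=0$.

Confluent data also produce sums of exponentials with \emph{constant} coefficients. For generic $x_1,\dots,x_4$ define the functionals
\[
\mu_0(g)=\sum_ag'(x_a),\qquad \mu_j(g)=\sum_a\frac{2p_j\,g(x_a)}{x_a^2-p_j^2}\quad(j=1,2,3),
\]
and consider
\begin{equation}\label{hidden}
\det\left((\mu_r\otimes\mu_s)\frac{\rho(n,z)\rho(n,w)}{z+w}\right)_{r,s=0}^3 .
\end{equation}
This is $\det\Phi\Omega\Phi^\top$, where $X$ has four blocks of size two and $\Phi$ is a constant $4\times8$ matrix of rank four. It has the form (\ref{tau}) with $C=\Phi^\top\Phi$, after a constant is added to $\Omega$. Subtracting $n_j$ times row $j$ from row $0$ for each $j$, and likewise for columns, removes all polynomial factors. So (\ref{hidden}) is a polynomial in $\rho_a=\rho(n,x_a)$. By the Cauchy--Binet formula, the coefficient of $\rho_1^4\rho_2^2\rho_3^2$ is a nonzero product of ordinary and confluent Cauchy determinants. By symmetry, $\rho_1$ occurs with both powers $0$ and $4$. This is impossible for (\ref{cauchy}) built on these four points.

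The rest of the paper proves Statement \ref{main}.

\section{Square roots, zeros and poles.}

The ring $R$ is factorial, and its units are the nonzero multiples of $\omega^n$, $\omega\in\Lambda^3$. We write $\nu_P$ for the valuation at a prime $P$. Fix a group order on $\Lambda^3$, and order the monomials $n^\alpha\omega^n$ first by $\omega$ and then lexicographically by $\alpha$. Leading terms extend multiplicatively to $\F^*$, and $T_k$ multiplies a leading term by its $\omega_k$. Call an element \emph{monic} if its leading term is $n^\alpha$. We also use leading terms in some of the variables, with coefficients depending on the others.

For nonzero $P\in R$, let $S_P$ be the group of those $v\in\Z^3$ for which $T^vP/P$ is a unit. Since $T^vP$ and $P$ have the same exponents, this unit is a constant. So $v\in S_P$ means that $\omega^v$ is the same for all exponents $\omega$ of $P$, and that all polynomial coefficients of $P$ are constant along $v$. As $\Lambda$ has no torsion, $S_P$ is a saturated sublattice. Also, $e_k\in S_P$ exactly when $P$ is independent of $n_k$ up to a unit. Applying this to a coprime numerator and denominator, we get
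\begin{equation}\label{eig}
T_kf=cf\quad\Longrightarrow\quad f=c^{n_k}\times(\text{an element independent of }n_k).
\end{equation}
This holds over any field of constants containing $\C$.

Call a prime \emph{transversal} if it depends on all three variables. For such $P$ there is a real linear form $\ell$ that vanishes on $S_P$ and has $\ell(e_1),\ell(e_2)\neq0$ and $\ell(e_3)>0$. Each $f\in\F^*$ involves finitely many primes, so
\begin{equation}\label{far}
\nu_P(T^nf)=0\quad\text{when $|\ell(n)|$ is large.}
\end{equation}

By a gauge transformation, we assume from now on that $\vt$ is monic and involves no prime depending on a single variable. It suffices to prove that $\vt=\mathrm{const}\cdot\gamma^n\tau$.

\begin{statement}\label{roots}
Up to signs, the $\eta_k$ have the form (\ref{etas}). There are nonzero $g_k\in R_k$ and $A_{ij}\in\F$ such that the symmetric matrix
\begin{equation}\label{mdef}
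m_{kk}=\frac{\vt_k}{2p_kg_k\vt},\qquad m_{ij}=\frac{A_{ij}}{(p_i+p_j)\vt}
\end{equation}
satisfies
\begin{equation}\label{msys}
\ve_k(p_a)\ve_k(p_b)\,T_km_{ab}=m_{ab}-\frac{m_{ak}m_{kb}}{m_{kk}}\qquad(a,b\ne k).
\end{equation}
If $\vt\in R$, then $A_{ij}\in R$.
\end{statement}

In particular, the sign ambiguity of (\ref{EU}) studied in \cite{Le} does not occur in $\F$.

\begin{proof}
The leading term of (\ref{quartic}) gives
\[
0=Q=\prod(\eta_0\pm\eta_1\pm\eta_2\pm\eta_3),
\]
where the product is over the choices with an even number of minus signs. After a change of signs, $\eta_0+\eta_1+\eta_2+\eta_3=0$. This says $\prod_k(1+\eta_k)/(1-\eta_k)=1$, and gives (\ref{etas}).

Each $D_{ij}/(1-\eta_k^2)$ is monic. Direct expansion gives
\[
\eta_1^2\eta_2^2\vt^2\,T_3D_{12}=\vt_3^2D_{12}-2\vt_3H+D_{13}D_{23},
\]
so by (\ref{EU})
\begin{equation}\label{sq}
\eta_1^2\eta_2^2\vt^2D_{12}\,T_3D_{12}=(\vt_3D_{12}-H)^2 .
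\end{equation}
Let $d_{ij}$ be the product of the primes of odd order in $D_{ij}$. By (\ref{sq}) and its permutations, $d_{ij}$ is independent of $n_k$ up to a unit. By (\ref{EU}), a prime dividing one of $d_{12},d_{13},d_{23}$ divides exactly two of them, so it depends on one variable. Hence $d_{ij}=g_ig_j$ up to a unit, with monic $g_k\in R_k$. Comparing leading terms, we find monic $A_{ij}$ with
\[
D_{ij}=(1-\eta_k^2)g_ig_jA_{ij}^2,\qquad H=H_0g_1g_2g_3A_{12}A_{13}A_{23}.
\]
The first relation is (\ref{msys}) for $a=b$. The second gives $m_{13}m_{23}/(m_{12}m_{33})=H/(\vt_3D_{12})$. Then (\ref{sq}) gives (\ref{msys}) for $(a,b,k)=(1,2,3)$ up to a sign. The sign is fixed by leading terms, since $1-H_0/(1-\eta_3^2)=\ve_3(p_1)\ve_3(p_2)$. The other cases are the same.
\end{proof}

Put $a_i(n)=\prod_{k\ne i}\ve_k(p_i)^{n_k}$ and $M_{ij}(n)=a_i(n)a_j(n)T^nm_{ij}$ for all $i,j$. This is a lattice function with values in $\F$, and it satisfies
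\begin{equation}\label{M}
M_{\alpha\beta}(n+e_k)=M_{\alpha\beta}(n)-\frac{M_{\alpha k}(n)M_{k\beta}(n)}{M_{kk}(n)}\qquad(\alpha,\beta\neq k).
\end{equation}
A \emph{border} is an extra row and column with index $0$, not necessarily symmetric, defined for $n_3\ge0$ and satisfying (\ref{M}) there. The next statement is proved in Appendix A.

\begin{statement}\label{conf}
Let $P$ be transversal. Suppose that a border is integral at $P$ whenever $\ell(n)$ is large enough. Then $T^n\vt$ and all $T^n\vt\cdot M_{\alpha\beta}(n)$ are integral at $P$ for every $n$ with $n_3\ge0$.
\end{statement}

\begin{statement}\label{zeros}
The function $\vt$ lies in $R$, and all its prime factors are transversal.
\end{statement}

\begin{proof}
The zero border shows that $\vt$ has no transversal poles. By symmetry, it remains to exclude primes $P\in R_1\otimes R_2$ depending on both variables.

Let $c$ be the leading coefficient of $\vt$ with respect to $n_3$. It is a solution independent of $n_3$. Put $\sigma=c\,T_1T_2c/(T_1c\,T_2c)$. Equation (\ref{EU}) says that the square of an affine function of $\sigma$ equals $(1-\eta_1^2)(1-\eta_2^2)(1-\eta_3^2\sigma)$. This is not an identity, so $\sigma$ is constant, and $\sigma=1$ by leading terms. Thus $T_1c/c\in\F_1$. It equals $T_1f/f$, where $f\in\F_1$ is the leading coefficient of $c$ in $n_2$. So $c\in\F_1^*\F_2^*$.

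Write $\vt=\vt'/d$, where $\vt'\in\mathrm{Frac}(R_1\otimes R_2)\otimes R_3$ and $d$ is a product of elements of $R_1\otimes R_3$ and $R_2\otimes R_3$. The leading coefficients in $n_3$ of $d$ and of $\vt'$ lie in $\F_1^*\F_2^*$, so all their shifts are units at $P$. Therefore $\nu_P(T^n\vt)\le0$ for all $n$. If equality holds, the reduction of $T^n\vt$ has the same leading monomial in $n_3$ as $\vt$. If there is a pole, its top polar coefficient has a strictly smaller leading monomial.

Suppose that poles occur. Choose a linear form $\ell(n_1,n_2)$ that vanishes on $S_P$ and has both coefficients nonzero, with $\ell(e_1)>0$. It takes finitely many values on the set of poles. First let $\ell(e_2)>0$, and shift to a pole where $\ell$ is maximal. Then $\vt$ and $\vt_3$ have poles, and the other six values on the cube are units. The top polar part of (\ref{quartic}) is that of $(B_0-B_3)^2$. So the leading coefficient $x$ of $\vt/\vt_{12}$ at $P$ satisfies $T_3x=\eta_1^2\eta_2^2x$. By (\ref{eig}) and the last paragraph, the monomial $(\eta_1\eta_2)^{2n_3}$ is smaller than $1$.

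Now use the cube on which $\vt_{12}$ is a pole with minimal $\ell$. The same equation shows that this monomial is larger than $1$, a contradiction. If $\ell(e_2)<0$, argue in the same way with $(B_1-B_2)^2$ and $\vt_1/\vt_2$.
\end{proof}

\section{The wave function is rational.}

The linear problem for (\ref{msys}) is
\begin{equation}\label{lin}
\ve_k(z)\ve_k(p_i)\,T_k\xi_i=\xi_i-\frac{m_{ik}}{m_{kk}}\,\xi_k\qquad(i\ne k).
\end{equation}
The \emph{vacuum} is the solution $m_{ij}=1/(p_i+p_j)$, $\xi_i=(z+p_3)/(2p_3(z+p_i))$.

We treat $\F_3$ as a field of coefficients. Let $\cR=R_1\otimes R_2\otimes\F_3$, and let $\cR'$ be obtained from $\cR$ by inverting all shifts of $\vt$. Elements of $\cR$ are sums $f=\sum c_\omega\omega^n$ with $\omega\in\Lambda^2$ and $c_\omega\in\F_3[n_1,n_2]$. For an injective homomorphism $L:\Lambda^2\to\mathbb{R}$, put $d_L(f)=\max L(\omega)$ over the exponents of $f$. Fix one such $L_0$ and put
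\[
d_*(f)=\max\bigl(L_0(\omega)+\deg c_\omega\bigr).
\]
Multiplying $L_0$ by a large generic number, we arrange that $L_0(\omega)\notin\Z$ for $\omega\ne1$, and that $d_{L_0}(\vt)$ and $d_*(\vt)$ are attained at the same exponent. All these degrees are additive and shift invariant, and they extend to $\F$. Define
\[
V=\{u\in\vt_3^{-1}\cR:\ d_*(u)\le0\text{ and }d_L(u)\le0\text{ for all }L\}.
\]
For $u\in V$ the exponents of $\vt_3u$ lie in the convex hull of those of $\vt$, and the degrees of its coefficients are bounded. So $V$ has finite dimension over $\F_3$.

Modulo terms of smaller $d_{L_0}$, each $f\in\F^*$ equals $\omega^nc$ with $c\in\F_3(n_1,n_2)$. Its \emph{principal part} is $\omega^n$ times the top homogeneous part of $c$. We write $f=O(j)$ if $f=0$, or $L_0(\omega)<0$, or $\omega=1$ and $\deg c\le j$. Elements of $V$ are $O(0)$, and $\Delta_1,\Delta_2$ map $O(j)$ to $O(j-1)$. We will use repeatedly a consequence of Euler's identity:
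\begin{quote}
$(*)$ A homogeneous rational function of $n_1,n_2$ of degree zero that is killed by a nonzero constant vector field is constant.
\end{quote}

Put $\sigma_{ij}=\vt\vt_{ij}/(\vt_i\vt_j)$. Clearly $\sigma_{12}=1+O(-2)$. Let $r$ be the principal part of $\vt_3/\vt$, which is homogeneous of degree zero. Then $\sigma_{k3}=1+\partial_k\log r+O(-2)$ for $k=1,2$. Divide (\ref{EU}) by $(\vt_1\vt_2\vt_3)^2$. By (\ref{H0}), its part of degree $-1$ gives
\[
\eta_2(1+\eta_1\eta_3)\,\partial_1r+\eta_1(1+\eta_2\eta_3)\,\partial_2r=0,
\]
and both coefficients are nonzero. So $r\in\F_3$ by $(*)$, and
\begin{equation}\label{sig}
\sigma_{ij}=1+O(-2),\qquad H/(\vt_1\vt_2\vt_3)=H_0+O(-2).
\end{equation}
It also follows that the homogeneous form in the principal part of $\vt$ is proportional to a form with complex coefficients.

For $h\in\F_3^*$, the change $m_{k3}\to m_{k3}/h$ ($k=1,2$), $m_{33}\to m_{33}/h^2$ preserves (\ref{msys}) and Statement \ref{conf}. It preserves (\ref{mdef}) with $g_3\in\F_3^*$ and $A_{k3}\in\cR$. The principal part of $m_{33}$ lies in $\F_3$, that of $m_{kk}$ is a complex multiple of a monomial, and $m_{k3}^2=(1-\ve_k(p_3)^2\sigma_{k3})m_{kk}m_{33}$. So we can, and do, choose $h$ so that the principal parts of $m_{13}$ and $m_{23}$ have complex coefficients.

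\begin{statement}\label{wave}
System (\ref{lin}) has a nonzero solution $\xi_i\in\F\otimes_\C\C(z)$, regular at $z=p_3$, such that all Taylor coefficients of $\xi_3/m_{33}$ in $t=\ve_3(z)$ lie in $V$.
\end{statement}

\begin{proof}
In this proof $k=1,2$. Put $u=\xi_3/m_{33}$, $y_k=\xi_k/m_{k3}$, $\lambda_k=\ve_k(z)/\ve_k(p_3)$ and $\nabla_k=\lambda_kT_k-1$. By (\ref{msys}), system (\ref{lin}) consists of
\begin{equation}\label{uy}
y_k=u+t\beta_kT_3y_k,\qquad\nabla_ku=\alpha_k(u-y_k),\qquad\nabla_1y_2=\alpha_0(y_2-y_1),
\end{equation}
and the analogue of the last equation with $1\leftrightarrow2$. Here
\[
\beta_k=\ve_3(p_k)\frac{T_3m_{k3}}{m_{k3}},\qquad\alpha_k=\frac1{\ve_k(p_3)^2\sigma_{k3}}-1,\qquad\alpha_0=\frac{H}{\vt_1D_{23}-H}.
\]
The $\beta_k$ equal their vacuum values up to $O(-1)$. By (\ref{sig}), $\alpha_0,\alpha_1,\alpha_2$ equal theirs up to $O(-2)$. Substituting $y_k=u-\alpha_k^{-1}\nabla_ku$ in the last equation of (\ref{uy}) gives
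\begin{equation}\label{Lz}
\mathcal{L}_zu=0,\qquad\mathcal{L}_z=\mathsf{p}(\lambda_1T_1,\lambda_2T_2)+(\text{terms with coefficients }O(-2)).
\end{equation}
The complex polynomial $\mathsf{p}(x_1,x_2)$ has degree one in each variable. The vacuum has $u=1$, so $\mathsf{p}$ vanishes on the curve $(\lambda_1(z),\lambda_2(z))$. This curve is the graph of a M\"obius map. Hence it is smooth, and $\mathsf{p}$ is its reduced equation.

\smallskip
\emph{Step 1: a formal solution.} We construct $u=\sum u^{(s)}t^s$ with $u^{(s)}\in\vt_3^{-1}\cR$ and $\xi_i^{(s)}\in\cR'$, starting from $u^{(0)}=y_k^{(0)}=1$. Suppose that (\ref{lin}) holds modulo $t^s$, where $s\ge1$. The first two equations of (\ref{uy}) give
\[
\nabla_ku=-t\alpha_k\beta_kT_3y_k=-\frac{t\,\ve_3(p_k)\,m_{k3}\,T_3\xi_k}{m_{kk}m_{33}-m_{k3}^2}.
\]
At order $t^s$ this reads
\begin{equation}\label{sum}
\Delta_ku^{(s)}=G_k ,
\end{equation}
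where $G_k$ is known and lies in $\cR'$ by (\ref{mdef}).

Let $M_{i0}(n)$ be the coefficient of $t^s$ in $a_i(n)\rho(n,z)T^n\xi_i$. Since $\rho$ contains the factor $t^{n_3}$, this column is already defined for $n_3\ge1$ and satisfies (\ref{M}) there. Think of $M_{i0}(n)$ as a value on the edge $[n,n+e_i]$. On one cube, the three values at the vertex $n$ are free and determine the other nine consistently, because a Schur complement does not depend on the order of elimination. The three edges at the vertex $n+e_3$ have the same property, since their values are related to the former by a unitriangular map. On a vertical square, the top edge and either vertical edge determine the other two edges. Hence the column extends to $n_3=0$, and the extension is fixed by an arbitrary value on one vertical edge.

The equations at $n_3=0$ are the shifted order $t^s$ equations of (\ref{lin}), with $T^n\xi_i^{(s)}$ replaced by unknown values. So the extensions correspond to the functions
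\[
\su:\Z^2\to\F,\qquad\su(v+e_k)-\su(v)=T^vG_k .
\]
In particular such functions exist. Also, any solution $u^{(s)}\in\F$ of (\ref{sum}) solves all of (\ref{lin}) modulo $t^{s+1}$, as one sees by taking $\su(v)=T^vu^{(s)}$.

For each prime $P$ of $\cR$, the additive constant in $\su$ can be chosen so that
\begin{equation}\label{loc}
T^v\vt_3\cdot\su(v)\quad\text{is integral at $P$ for all }v\in\Z^2.
\end{equation}
If $P$ is not transversal, all elements of $\cR'$ are integral at $P$ by Statement \ref{zeros}, and we take $\su(0)=0$. If $P$ is transversal, let $\su$ vanish at a point with large $\ell$. By (\ref{far}), $\su$ is integral on a half-plane, and the column $M_{i0}(n)$ is integral for large $\ell(n)$. Complete it by a zero row and apply Statement \ref{conf} to $M_{30}$. This gives (\ref{loc}), since $\vt_3u^{(j)}\in\cR$ for $j<s$.

The $\F_3$-span of the $T^v\vt_3$, $v\in\Z^2$, contains a common eigenvector of $T_1$ and $T_2$, which is a unit by (\ref{eig}). So $1=\sum c_vT^v\vt_3$ with $c_v\in\cR$. Put
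\[
\tilde u=-\sum_vc_v\,T^v\vt_3\cdot(\su(v)-\su(0)),
\]
which does not depend on the constant in $\su$. We have $T_k(\su(v)-\su(0))=\su(v+e_k)-\su(e_k)$. With the choice (\ref{loc}), both $\tilde u-\su(0)$ and $T_k\tilde u-\su(e_k)$ are therefore integral at $P$. As $P$ is arbitrary, $\vt_3\tilde u\in\cR$ and $G_k-\Delta_k\tilde u\in\cR$.

The pair $G_k-\Delta_k\tilde u$ is closed. It is exact in $\cR$, because $\Delta_k$ maps $R_k$ onto itself with kernel $\C$. This gives a solution $u^{(s)}\in\vt_3^{-1}\cR$ of (\ref{sum}), unique up to an element of $\F_3$. Finally, $\xi_k^{(s)}=m_{k3}u^{(s)}+\ve_3(p_k)T_3\xi_k^{(s-1)}\in\cR'$.

\smallskip
\emph{Step 2: bounds.} We add to the induction that $u^{(s)}$ and $y_k^{(s)}$ have all $d_L\le0$ and $d_*\le0$, and equal their vacuum values up to $O(-1)$. These properties at lower orders give $d_L(G_k)\le0$, $d_*(G_k)\le0$ and $G_k=O(-1)$.

If $d_L(u^{(s)})>0$, the top exponent has some $\omega_k\ne1$. Then $d_L(\Delta_ku^{(s)})>0$, which is false. So all $d_L(u^{(s)})\le0$. By Euler's identity, $G_k=O(-1)$ now gives $u^{(s)}=r_0+O(-1)$, with $r_0$ homogeneous of degree zero.

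Every Taylor coefficient of $\mathsf{p}(\lambda_1T_1,\lambda_2T_2)$ kills constants, so it maps $O(-1)$ to $O(-2)$. Hence the order $t^s$ of (\ref{Lz}) says that $r_0$ is killed by the vector field
\[
\partial^z=\sum_k\lambda_k\,\mathsf{p}_{x_k}(\lambda_1,\lambda_2)\,\partial_k
\]
at $z=p_3$. This field is nonzero since the curve is smooth. By $(*)$, $r_0\in\F_3$, and we subtract it. Now $u^{(s)}=O(-1)$.

Suppose that $d_*(u^{(s)})>0$. The degree $d_*$ of a nonzero element of $\cR$ is attained at just one exponent. Since $d_*(\Delta_ku^{(s)})\le0$, this exponent is the same for $\vt_3u^{(s)}$ and for $\vt_3$. By our choice of $L_0$, it is the $L_0$-top exponent of $\vt_3$. Then the principal part of $u^{(s)}$ is a homogeneous function of positive degree, a contradiction. So $u^{(s)}\in V$. The claims for $y_k^{(s)}$ follow from (\ref{uy}).

\smallskip
\emph{Step 3: rationality.} Choose an $\F_3$-linear functional $\kappa$ on $V$ that kills $O(-1)$ and has $\kappa(1)=1$. The conditions
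\begin{equation}\label{fin}
\mathcal{L}_zu=0,\qquad\kappa(u)=1
\end{equation}
form a finite linear system on $V$, with coefficients in $\F_3[\lambda_1,\lambda_2]$. We claim that it has full column rank at every $z=\zeta\notin\C$ in any extension field of $\F_3$.

Let $u\ne0$ lie in $V$ with extended scalars and satisfy $\mathcal{L}_\zeta u=0$. Let $\omega^nc$ be its principal part. Then $\mathsf{p}(\omega_1\lambda_1,\omega_2\lambda_2)$ vanishes at $\zeta$, and hence identically in $z$. At $z=p_1$ we have $\lambda_1=0$ and $\lambda_2\ne0$, so $\omega_2=1$. Likewise $\omega_1=1$. The next order gives $\partial^\zeta c=0$. The field $\partial^\zeta$ also kills the linear form
\[
l_\zeta=\sum_kn_k\frac{\lambda_k'(\zeta)}{\lambda_k(\zeta)}=\frac{2p_1n_1}{\zeta^2-p_1^2}+\frac{2p_2n_2}{\zeta^2-p_2^2}.
\]
By $(*)$, $c=\mathrm{const}\cdot l_\zeta^{\,j}$, and $j\le0$ since $u=O(0)$. The denominator of $c$ divides a form with complex coefficients, while the slope of $l_\zeta$ is not in $\C$. So $j=0$ and $\kappa(u)\neq0$, which proves the claim.

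Our formal series solves (\ref{fin}). By the claim it is rational in $z$ over $\F_3$, and all its finite poles lie in $\C$. The same then holds for $y_k=u-\alpha_k^{-1}\nabla_ku$.
\end{proof}

\section{Reconstruction of the determinant.}

\begin{statement}\label{kernel}
There are an integer $N\ge0$, a polynomial $q\in\C[z]$ of degree at most $N$ with $q(\pm p_k)\ne0$, and a symmetric $S\in\F[z,w]$ of degree less than $N$ in each variable, such that
\begin{equation}\label{KS}
K(z,w)=\frac1{z+w}-\frac{S(z,w)}{q(z)q(w)}
\end{equation}
satisfies (\ref{Keq}). Moreover, $\delta_k=2p_kK(p_k,p_k)=c_k\vt_k/\vt$ with $c_k\in\C^*$.
\end{statement}

\begin{proof}
\emph{Step 1: the formal kernel.} Put $\Xi_k=\xi_k(z)\xi_k(w)/m_{kk}$ and $t'=\ve_3(w)$, and define the power series $K=\sum_{j\ge0}(tt')^jT_3^j\Xi_3$. It satisfies
\begin{equation}\label{KX}
\bigl(1-\ve_k(z)\ve_k(w)T_k\bigr)K=\Xi_k
\end{equation}
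for $k=3$. By (\ref{msys}) and (\ref{lin}), $\Xi_i+\ve_i(z)\ve_i(w)T_i\Xi_j$ is the bilinear form in $(\xi_i,\xi_j)$ given by the inverse of the $(i,j)$ block of $m$. So it is symmetric in $i,j$. The three operators in (\ref{KX}) commute, and the third is invertible on power series. Hence (\ref{KX}) holds for all $k$.

The coefficients of $K$ lie in $\cR'$ and have $d_L\le0$ and $d_*\le0$. The coefficients of $t^s$, $t'^{s'}$ and $t^st'^{s'}$ in
\[
a_i(n)\rho(n,z)T^n\xi_i(z),\qquad a_i(n)\rho(n,w)T^n\xi_i(w),\qquad\rho(n,z)\rho(n,w)T^nK
\]
form a border $M_{i0},M_{0i},M_{00}$. Its entries are complex combinations of the $T^n$-shifts of finitely many elements of $\F$. So (\ref{far}) and Statement \ref{conf} apply at each transversal prime. It follows that all coefficients of $K$ lie in $m_{33}V$.

\smallskip
\emph{Step 2: its poles.} Multiply $\xi$ by an element of $\C(z)$, and $K$ by the corresponding factors in $z$ and $w$, so that the $\pi_i=(z+p_i)\xi_i$ are polynomials with no common complex root. Let $N$ be their largest degree. System (\ref{lin}) becomes
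\[
(z-p_k)\ve_k(p_i)T_k\pi_i=(z+p_k)\pi_i-\frac{m_{ik}}{m_{kk}}(z+p_i)\pi_k .
\]
If $\pi_k$ vanished at $p_k$ or at $-p_k$, all the $\pi_i$ would vanish there. So $\pi_k(\pm p_k)\ne0$.

Let $k=1,2$. By (\ref{eig}), the map $1-xT_k$ is injective on $m_{33}V$ for every $x\notin\Lambda$, also after extension of scalars. By the Smith normal form, it has a left inverse that is rational in $x$ with finite poles only in $\Lambda$. Apply it to (\ref{KX}). We find that $K$ is rational and grows at most like $z^{N-1}$ as $z\to\infty$. Its poles lie on the lines $z=-p_k$, $w=-p_k$ and on curves $\ve_k(z)\ve_k(w)=\omega\in\Lambda$.

These curves are irreducible. For $\omega=1$ the curve is $z+w=0$. Otherwise it has the form $zw+p_k^2=\mathrm{const}\cdot(z+w)$. As $p_1^2\ne p_2^2$, the only component common to $k=1$ and $k=2$ is $z+w=0$. Let $\hat K=(z+w)^rK$ be a polynomial, with $r\ge1$ minimal. For all three $k$,
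\begin{equation}\label{Khat}
(z+p_k)(w+p_k)\hat K-(z-p_k)(w-p_k)T_k\hat K=(z+w)^r\,\frac{\pi_k(z)\pi_k(w)}{m_{kk}} .
\end{equation}
Setting $w=-z$ shows that $\hat K(z,-z)$ is shift invariant, so it lies in $\C[z]$. The coefficients of $\hat K$ are $O(0)$. So for $k=1$ the left side of (\ref{Khat}) equals $2p_1(z+w)\hat K$ modulo $O(-1)$. If $r\ge2$, this forces $\hat K(z,-z)=0$, against minimality. So $r=1$.

Now (\ref{Khat}) at $w=p_k$ gives
\begin{equation}\label{atp}
2p_k\hat K(z,p_k)=\pi_k(z)\pi_k(p_k)/m_{kk},
\end{equation}
so $\hat K(-p_k,p_k)\ne0$. The polynomial $\hat K(z,-z)$ is even and has degree at most $2N$. Write it as $q(z)q(-z)$, and divide $\xi$ by $q(z)$ and $K$ by $q(z)q(w)$. This gives (\ref{KS}). Equations (\ref{KX}) and (\ref{atp}) give (\ref{Keq}) and $K(p_k,p_k)=\xi_k(p_k)^2/m_{kk}$. By (\ref{msys}) and (\ref{lin}) at $z=p_k$, the ratio $\xi_k(p_k)/m_{kk}$ is fixed by $T_i$ and $T_j$. Thus $\delta_k=c_k\vt_k/\vt$ with $c_k\in\F_k^*$.

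\smallskip
\emph{Step 3: the $c_k$ are constant.} Let $\nu$ be a valuation of $\F$ that is trivial on $\C$ and invariant under some $T_k$. We claim that $S$ is integral at $\nu$. With $p=p_k$, equation (\ref{Khat}) reads
\[
(z+p)(w+p)S-(z-p)(w-p)T_kS=2p\,q(z)q(w)-\pi_k(z)\pi_k(w)/m_{kk}.
\]
If $S$ is not integral, divide by its coefficient of least valuation and pass to the residue field. We obtain a symmetric polynomial $\bar S\ne0$, a polynomial $\bar\pi$, and scalars $c$ and $\mu\ne0$ with
\[
(z+p)(w+p)\bar S-\mu(z-p)(w-p)T_k\bar S=c\,\bar\pi(z)\bar\pi(w).
\]
Factors $(z\pm p)(w\pm p)$ of $\bar S$ can be cancelled without changing the form of this equation. So assume $\bar S(z,\pm p)\not\equiv0$. At $w=p$ we get $2p(z+p)\bar S(z,p)=c\,\bar\pi(z)\bar\pi(p)$, whence $\bar\pi(-p)=0$. At $w=-p$ we then get $T_k\bar S(z,-p)\equiv0$, a contradiction.

The claim applies also to $\nu\circ T_j$, so $T_jS$ is integral for each $j$. The residue of (\ref{Keq}) at $z=w=-p_j$ gives $\delta_j^{-1}=-2p_jT_jK(-p_j,-p_j)$. Hence $\nu(\delta_j)=0$. Taking $\nu=\nu_P$ for the primes $P\in R_j$ shows that $c_j$ is a unit of $R_j$. Taking the valuation given by the leading exponent shows that $c_j$ is constant.
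\end{proof}

\begin{proof}[End of the proof of Statement \ref{main}]
The fractions with denominator $q$ and numerator of degree less than $N$ have a basis made of partial fractions $(z+x)^{-j}$ and powers $z^j$. Up to signs, these are the components of a vector $\bff(z)=(X+zY)^{-1}b$. Here $(X,Y)$ is a direct sum of blocks $(x+J,1)$ and $(1,J)$, with $J$ a nilpotent Jordan block. The matrices $X\pm p_kY$ are invertible since $q(\pm p_k)\ne0$. So $K=(z+w)^{-1}-\bff(z)^\top U\bff(w)$ with a symmetric matrix $U$ over $\F$.

Consider the automorphisms of the ring of all exponential polynomials that translate the polynomial variables and multiply each $\omega^n$ by the value at $\omega$ of an abstract character. They commute with shifts and preserve $R$. They send $\sE^nb$ to some $\sE^nb'$, so they preserve the class (\ref{tau}). Since $\C$ is uncountable, we can apply one of them and assume that $\vt$ and the denominators of $U$ have no zeros on $\Z^3$.

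Now $K$ has the form (\ref{KW}) at every lattice point, and $W$ satisfies (\ref{ric}) with $\delta_k\ne0$. Choose $\Omega(0)=0$ and $C=W(0)$, and put $Z=W(1+\Omega C)-C$. By (\ref{ric}),
\[
(1-2p_kW\chi_k\chi_k^\top)\,T_kZ=Z,
\]
and the matrix in brackets has determinant $\delta_k$. Since $Z(0)=0$, we get $Z\equiv0$. Therefore $(1-W\Omega)(1+C\Omega)=1$ and $W=(1+C\Omega)^{-1}C$. So the determinant (\ref{tau}) satisfies $\tau_k/\tau=\delta_k=c_k\vt_k/\vt$. Thus $\vt=\mathrm{const}\cdot\gamma^n\tau$ with $\gamma_k=1/c_k$.
\end{proof}

\section*{Appendix A. Proof of Statement \ref{conf}.}

The statement is a form of the Laurent property, cf.\ \cite{KP}. We derive it from the solution of (\ref{M}) by minors \cite{BS1}. Let $\mathcal{O}$ be the local ring at $P$.

First consider any $4\times4$ solution of (\ref{M}) on a box $0\le n_k\le B$. Suppose that on the three faces through $0$ its entries lie in $\mathcal{O}$ and $M_{11},M_{22},M_{33}$ are units. Define $\Theta(0)=1$ and $\Theta(n+e_k)=\Theta(n)M_{kk}(n)$. We claim that $\Theta(n)$ times any minor of $M(n)$, including the empty minor, lies in $\mathcal{O}$.

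Let $\mathsf{M}$ be a matrix indexed by $0$ and the pairs $(k,a)$ with $0\le a\le B$. Put $I(n)=\{(k,a):a<n_k\}$. Take the Schur complement of the principal block $I(n)$ and restrict it to the indices $0,(1,n_1),(2,n_2),(3,n_3)$. By the quotient rule for Schur complements, the result solves (\ref{M}).

We choose $\mathsf{M}$ so that this solution is $M$, by induction on $n_1+n_2+n_3$. Set the entries $((k,a),(k,a'))$ with $a\ne a'$ to zero. An entry $M_{\alpha\beta}(n)$ is determined by earlier points through (\ref{M}), unless $n_k=0$ for all $k\notin\{\alpha,\beta\}$. In that case $n$ lies on one of the three faces, and the Schur complement formula contains exactly one new entry of $\mathsf{M}$, with coefficient $1$. The other terms are polynomials in earlier entries divided by $\det\mathsf{M}_{I(n)}=\Theta(n)$, which is a unit. So we can solve for the new entry in $\mathcal{O}$. Finally, $\Theta(n)$ times a minor of $M(n)$ is, up to sign, a minor of $\mathsf{M}$. This proves the claim.

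Next we reverse some lattice directions. Let $\mathsf{P}_kM$ be the matrix obtained from the relation $y=Mx$ by exchanging $x_k$ and $y_k$. The $\mathsf{P}_k$ are commuting involutions. For $J\subset\{1,2,3\}$, the minors of $\mathsf{P}_JM$ are, up to signs and order, the minors of $M$ divided by $\det M_{JJ}$, since both are Pl\"ucker coordinates of one subspace. System (\ref{M}) says that $\mathsf{P}_kM(n)$ and $M(n+e_k)$ agree outside row and column $k$. Applying $\mathsf{P}_{J\setminus\{k\}}$, we see that $\mathsf{P}_JM$ solves (\ref{M}) with the directions $k\in J$ reversed.

Now take $J=\{k:\ell(e_k)>0\}$, which contains $3$, and put $e_J=\sum_{k\in J}e_k$. Let $n^0$ be a point with $n^0_3\ge0$. Consider the box of side $B$ that extends from $n^0$ forwards in the directions $k\in J$ and backwards in the others. It lies in $n_3\ge0$. On the three faces through the corner opposite to $n^0$,
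\[
\ell(n)\ge\ell(n^0)+B\min_k|\ell(e_k)| .
\]
For large $B$, (\ref{far}) and the assumption on the border show that the claim applies to $\mathsf{P}_JM$, with that corner as origin. Up to units at $P$ we have $\det M_{JJ}(n)=T^{n+e_J}\vt/T^n\vt$, and the function $\Theta$ of $\mathsf{P}_JM$ is $T^{n+e_J}\vt$. Hence $T^{n^0}\vt$ times any minor of $M(n^0)$ lies in $\mathcal{O}$. \qed

\end{document}
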